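\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obv}{Observation}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title[Self-distributivity without regularity]{One-sided self-distributivity characterizes weighted quasi-arithmetic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every partially strictly increasing map $F\colon I^2\to I$ on a real interval which satisfies the single identity $F(x,F(y,z))=F(F(x,y),F(x,z))$ is continuous, and is in fact a weighted quasi-arithmetic mean. For strict means, strict monotonicity is needed only in the second variable. This strengthens the regularity-free characterizations of Burai, Kiss and Szokol \cite{BKS21} and of Kiss and Okamura \cite{KO}, which assume reflexivity and the full bisymmetry equation. We also treat $n$-variable and non-reflexive maps.
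\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that a small part of the bisymmetry equation already forces a monotone mean to be continuous. The part in question is the left self-distributive law
\[
F\big(x,F(y,z)\big)=F\big(F(x,y),F(x,z)\big).
\]

Acz\'el \cite{A48} characterized the weighted quasi-arithmetic means as the continuous, reflexive, partially strictly increasing and bisymmetric maps. Burai, Kiss and Szokol \cite{BKS21} discovered that continuity can be dropped for symmetric maps. Later they needed symmetry only at one pair of distinct points \cite{BKS23}, and they handled certain algebraic weights in \cite{BKS26}. The symmetric $n$-variable case is due to Kiss and Shulman \cite{KS}. The strongest result so far is that of Kiss and Okamura \cite{KO}, who removed symmetry altogether, in any number of variables. Reflexivity cannot simply be omitted from these theorems, as Kiss \cite{K26} showed.

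Self-distributivity has a parallel history in the presence of regularity. Continuous symmetric self-distributive means were determined by Ryll-Nardzewski \cite{RN} and Knaster \cite{Kn}. For non-symmetric continuous or differentiable solutions we refer to Hossz\'u \cite{H53,H59} and to Lundberg's work on distributivity \cite{L}. We know of no earlier result in which continuity is a conclusion of this law.

We replace reflexivity and bisymmetry together by left self-distributivity, and we assume neither symmetry nor continuity. The earlier arguments do not carry over. They rely on the dyadic construction, on an affine embedding, or on an auxiliary symmetric mean, and each of these is obtained from bisymmetry. Moreover, on a general totally ordered set our hypotheses do not imply bisymmetry (Example \ref{E:heis}). Instead, we study the subintervals which the operation cannot enter from outside, and show that they are trivial. Two ideas are borrowed here: the final contradiction by uncountably many disjoint intervals comes from \cite{BKS21}, and partitions into interval classes were used in \cite{BKS23,BKS26}.

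Section \ref{S:prelim} contains the definitions, the quoted results, and examples which show the role of each hypothesis. The main theorem (Theorem \ref{T:main}) and its consequences are proved in Section \ref{S:main}. The last section lists what remains open.

\section{Preliminary results and notations}\label{S:prelim}

The letters $I$ and $J$ stand for real intervals with at least two points. The word \emph{increasing} is used in the weak sense. For $F\colon I^2\to I$ we write
\[
x\circ y:=F(x,y),\qquad L_x(y):=x\circ y,
\]
and products and powers of one-variable maps denote compositions. We call $F$
\begin{enumerate}[(i)]
\item \emph{reflexive}, if $x\circ x=x$ for all $x$;
\item a \emph{strict mean}, if it is reflexive and $x\circ y$ lies strictly between $x$ and $y$ whenever $x\ne y$;
\item \emph{partially (strictly) increasing}, if it is (strictly) increasing in each variable;
\item \emph{bisymmetric}, if $(x\circ y)\circ(u\circ v)=(x\circ u)\circ(y\circ v)$ for all $x,y,u,v$;
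\item \emph{left self-distributive}, if for all $x,y,z$
\begin{equation}\label{LD}\tag{LD}
x\circ(y\circ z)=(x\circ y)\circ(x\circ z),
\end{equation}
and \emph{right self-distributive}, if $(x,y)\mapsto y\circ x$ satisfies \eqref{LD};
\item \emph{admissible}, if it is a left self-distributive strict mean which is increasing in the first variable and strictly increasing in the second;
\item a \emph{weighted quasi-arithmetic mean}, if there are $r\in\,]0,1[$ and an increasing homeomorphism $f\colon J\to I$ such that
\begin{equation}\label{WQA}
F(x,y)=f\big(rf^{-1}(x)+(1-r)f^{-1}(y)\big),\qquad x,y\in I.
\end{equation}
\end{enumerate}
An \emph{endomorphism} is a map $g\colon I\to I$ with $g(x\circ y)=g(x)\circ g(y)$. Thus \eqref{LD} says that every $L_x$ is an endomorphism. For each endomorphism $g$ we have
\begin{equation}\label{conj}
gL_y^n=L_{g(y)}^n\,g,\qquad y\in I,\ n\ge1.
\end{equation}

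\begin{obv}\label{O:1}
A reflexive, bisymmetric map is left and right self-distributive. A partially strictly increasing, left self-distributive map is admissible.
\end{obv}
\begin{proof}
For the first claim write $x\circ(y\circ z)=(x\circ x)\circ(y\circ z)$ and use bisymmetry; the right law is analogous. For the second, \eqref{LD} gives $x\circ(x\circ x)=(x\circ x)\circ(x\circ x)$. Hence $x=x\circ x$, by strict monotonicity in the first variable. If $x<y$, then $x\circ y$ and $y\circ x$ lie strictly between $x\circ x=x$ and $y\circ y=y$.
\end{proof}

The theorem to be improved is the following. We shall not use it.

\begin{thm}[\cite{KO}; \cite{BKS21} for symmetric $F$]\label{T:KO}
Every reflexive, bisymmetric, partially strictly increasing map $F\colon I^2\to I$ is a weighted quasi-arithmetic mean.
\end{thm}

The passage from bisymmetry to \eqref{LD} is not a formal matter.

\begin{exa}\label{E:heis}
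Order $\R^3$ lexicographically and put
\[
x\circ y=\Big(\frac{x_1+y_1}2,\ \frac{x_2+y_2}2,\ \frac{3x_3+y_3+x_1(y_2-x_2)}4\Big).
\]
(This is a generalized Alexander quandle over the Heisenberg group; cf.\ \cite{J}.) The operation is reflexive and partially strictly increasing. Both sides of \eqref{LD} have the coordinates $(2x_i+y_i+z_i)/4$ for $i=1,2$, and the third coordinate
\[
\tfrac1{16}\big(12x_3+3y_3+z_3+2x_1(y_2+z_2-2x_2)+y_1(z_2-y_2)\big).
\]
However, for $x=(1,0,0)$, $y=(0,1,0)$, $z=(0,0,0)$ the third coordinates of $(x\circ y)\circ z$ and $(x\circ z)\circ(y\circ z)$ are $1/8$ and $1/16$. So the operation is not right self-distributive, and hence not bisymmetric.
\end{exa}

Each order condition in the definition of admissibility is needed.

\begin{exa}\label{E:sharp}
Let $I=\R$.

(a) The projection $x\circ y=y$ is reflexive and meets every requirement except that of being a strict mean.

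(b) Let $x\circ y=(x+y)/2$ if $x,y\le0$, and let $x\circ y=(x^++y^+)/2$ otherwise, where $x^+=\max\{x,0\}$. This is a bisymmetric, partially increasing strict mean which is discontinuous at $(-1,0)$. An example with these properties is also given in \cite{KO}.

(c) Extend the $2$-adic absolute value $|\cdot|_2$ to $\R$. Let $k(x)$ be the least integer with $2^{k(x)}>\max\{1,|x|_2\}$, and put
\[
\varepsilon(x)=(2/3)^{k(x)},\qquad x\circ y=y+\varepsilon(x)(x-y).
\]
This strict mean is strictly increasing and affine in $y$. Since $|x\circ y-y|_2<\max\{1,|y|_2\}$, we have $\varepsilon(x\circ y)=\varepsilon(y)$, and \eqref{LD} follows. The mean is discontinuous, because $\varepsilon$ takes each of the values $2/3$ and $4/9$ on a dense set. So monotonicity in the first variable cannot be omitted.
\end{exa}

We shall use four classical facts.
\begin{itemize}
\item (Sierpi\'nski \cite{S}) A partition of a compact interval into at least two nonempty closed sets is uncountable.
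\item (H\"older \cite{Ho}) Every Archimedean totally ordered group has a strictly increasing homomorphism into $(\R,+)$.
\item (Tarski \cite{T}) The fixed points of an increasing self-map of a compact interval form a complete lattice in the inherited order.
\item (Cantor) A densely ordered chain with at least two points, which is a complete lattice and has a countable order-dense subset, is order isomorphic to $[0,1]$.
\end{itemize}
The next lemma is also well known.

\begin{lem}\label{L:jensen}
Let $0<r<1$. If $h\colon J\to\R$ is increasing and $h(ru+(1-r)v)=rh(u)+(1-r)h(v)$ for all $u,v\in J$, then $h$ is affine.
\end{lem}
\begin{proof}
Let $u<v$. The function $h$ agrees with its affine interpolant at $u,v$ on the dense subset of $[u,v]$ obtained by repeated subdivision in the fixed ratio. By monotonicity they agree on all of $[u,v]$.
\end{proof}

\section{Main results}\label{S:main}

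\begin{thm}\label{T:cont}
Let $a<b$. Every admissible map $F\colon[a,b]^2\to[a,b]$ is continuous.
\end{thm}

\begin{proof}
All variables range over $[a,b]$. Admissibility is preserved when the order is reversed, that is, on passing to $-F(-x,-y)$. We refer to this as \emph{duality}.

A nonempty interval $K\subseteq[a,b]$ is called a \emph{block} if
\[
x\in K\ \text{ and }\ x\circ y\in K\quad\Longrightarrow\quad y\in K.
\]
It is \emph{proper} if $K\ne[a,b]$. Singletons are proper blocks. The first five steps show that there are no others.

\medskip
\textbf{First step:} Blocks have the following properties.
\begin{enumerate}[(B1)]
\item Every block is closed.
\item If $K$ is a proper block, then $L_q^{-1}(K)$ is empty or a proper block.
\item If $x\le c<b$ and $x\circ w>c$ for all $w>c$, then $x$ belongs to a block with maximum $c$. This applies, in particular, when $x<y$ and $c=\lim_nL_x^n(y)$.
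\item If $K$ is a block, $x\in K$ and $y\notin K$, then $y\circ x\notin K$.
\item Of two intersecting blocks, one contains the other.
\end{enumerate}

For (B1), let $c$ be an endpoint of $K$ and let $x\in K$, $x\neq c$. Then $x\circ c$ lies strictly between $x$ and $c$. So it belongs to $K$, and therefore $c\in K$.

For (B2), the preimage is an interval, since $L_q$ is increasing. If $q\circ x$ and $q\circ(x\circ y)=(q\circ x)\circ(q\circ y)$ lie in $K$, then so does $q\circ y$. Hence a nonempty preimage is a block. If it were $[a,b]$, then $q=q\circ q\in K$ and $q\circ y\in K$ for all $y$, which would give $K=[a,b]$.

For (B3), put
\[
K:=\{z\le c:\ z\circ w>c\ \text{ for all }w>c\}.
\]
This is an interval containing $x$ and $c$. Suppose that $z\in K$ and $z\circ y\in K$. Then $y\le c$, and for $w>c$ we have
\[
z\circ(y\circ w)=(z\circ y)\circ(z\circ w)>c.
\]
As $z\le c$, this forces $y\circ w>c$. Thus $y\in K$, and $K$ is a block. In the particular case, the sequence $L_x^n(y)$ decreases strictly to $c\ge x$. Every $w>c$ exceeds some $L_x^n(y)$, so $x\circ w>L_x^{n+1}(y)>c$.

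For (B4), let $K=[e,c]$. By duality we may assume that $y>c$. The definition of a block shows that, for $z\in K$, we have $z\circ v>c$ if and only if $v>c$. Consider
\[
D:=\{x\in K:\ w\circ x>c\ \text{ for all }w>c\},
\]
which is an interval containing $c$. We claim that
\begin{equation}\label{D}
x\in D\iff z\circ x\in D\qquad(x,z\in K).
\end{equation}
Let $w>c$, so that $c<z\circ w<w$. If $z\circ x\in D$, then $z\circ(w\circ x)=(z\circ w)\circ(z\circ x)>c$, whence $w\circ x>c$. If $x\in D$, then
\[
w\circ(z\circ x)\ge(z\circ w)\circ(z\circ x)=z\circ(w\circ x)>c.
\]
This proves \eqref{D}. It follows that $D$ is a block, so $D=[d,c]$ by (B1). By \eqref{D} again, $e\circ d\in D$. This is impossible if $e<d$. Hence $D=K$, which gives (B4).

For (B5), suppose that $[e,c]$ and $[e',c']$ are blocks with $e<e'\le c<c'$. By (B4) we have $c<c'\circ e<c'$. Thus $c'$ and $c'\circ e$ lie in $[e',c']$, while $e$ does not. This is a contradiction.

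\medskip
\textbf{Second step:} If $a<z<w$ and $x\circ w<z$ for all $x<z$, then $z$ and $w$ lie in a common proper block.

Put $s:=a\circ z<z$. Fix $n$, and let $g:=L_z^n$ and $x:=g(a)$. Then $g(z)=z$, $x<z$ and $g(s)=x\circ z$. Using \eqref{conj} for the endomorphisms $L_x$ and $g$, we obtain
\[
g(a\circ w)=L_xL_z^n(w)=L_{x\circ z}^n(x\circ w)<L_{x\circ z}^n(z)=g\big(L_s^n(z)\big).
\]
Hence $a\circ w<L_s^n(z)$ for every $n$. So $c:=\lim_nL_s^n(z)$ satisfies
\[
s=a\circ z<a\circ w\le c<z.
\]
By (B3) there is a proper block $K$ containing $[s,c]$. By (B2), $L_a^{-1}(K)$ is a proper block, and it contains $z$ and $w$.

\medskip
\textbf{Third step:} We partition $[a,b]$ into maximal proper blocks.

By (B5), the proper blocks containing a point $x$ form a chain. Their union $\cl x$ is therefore a block. It is proper, since no member of the chain contains both $a$ and $b$. We call $\cl x$ the \emph{class} of $x$. By (B1) and (B5) the classes are closed intervals which partition $[a,b]$, and $\cl a\ne\cl b$. By Sierpi\'nski's theorem there are uncountably many classes.

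Write $x\prec y$ if $x<y$ and $\cl x\ne\cl y$. In this case $\{p:x\prec p\prec y\}$ is a nonempty open interval. We need two facts.
\begin{enumerate}[(C1)]
\item If $x\prec y$, then $q\circ x\prec q\circ y$ for every $q$.
\item If $a\prec z\prec w$, then there is a $q\prec z$ with $z\prec q\circ w$.
\end{enumerate}
The first follows from (B2). For the second, let $e:=\min\cl z>a$ and choose $w'$ with $z\prec w'\prec w$. No proper block contains both $e$ and $w'$. So the second step gives a $q<e$ with $q\circ w'\ge e$. By (C1) we have $q\circ w'\prec q\circ w$, and therefore $z\prec q\circ w$.

\medskip
\textbf{Fourth step:} If $y\prec y'$ and $a\prec p\prec b$, then there are $p_1,p_2$ such that
\begin{equation}\label{sep}
p_1\prec p\prec p_2\qquad\text{and}\qquad y\circ p_2<y'\circ p_1.
\end{equation}

Fix $y\prec y'$, and let $U$ be the set of all $p$ for which such $p_1,p_2$ exist. This set is open, and it is a union of classes. It is not empty: for $p_1:=y$ and $p_2:=y'\circ y$ we have $p_1\prec p_2$ by (B4), and $y\circ p_2<p_2=y'\circ p_1$.

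The inequality in \eqref{sep} survives the application of any $L_q$ to $p_1$ and $p_2$. Indeed, it implies
\begin{equation}\label{move}
\begin{aligned}
y\circ(q\circ p_2)&=(y\circ q)\circ(y\circ p_2)\\
&<(y'\circ q)\circ(y'\circ p_1)=y'\circ(q\circ p_1).
\end{aligned}
\end{equation}

Suppose that $a\prec p_0\prec b$ and $p_0\notin U$. Take $w\in U$. By duality, which interchanges $y$ with $y'$ and $p_1$ with $p_2$, we may assume that $p_0<w$. Put
\[
z:=\max\big([p_0,w]\setminus U\big).
\]
Then $a\prec z\prec w$, $z=\max\cl z$ and $]z,w]\subseteq U$. By (C2) there is a $q\prec z$ with $q\circ w>z$. Let
\[
p:=\sup\{x:\ q\circ x\le z\},
\]
so that $z\le p\le w$. If $p=z$, then (B3) puts $q$ and $z$ into one proper block, contrary to $q\prec z$. Hence $p\in\,]z,w]\subseteq U$, and we may choose $p_1,p_2$ as in \eqref{sep}.

Since $p_2>p$, we have $q\circ p_2>z=\max\cl z$, that is, $z\prec q\circ p_2$. Next choose $p'$ with $p_1\prec p'\prec p$. By (C1) we have $q\circ p_1\prec q\circ p'\le z$, and so $q\circ p_1\prec z$. Now \eqref{move} shows that $z\in U$, a contradiction.

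\medskip
\textbf{Fifth step:} Every class is a singleton.

Let $[e,c]$ be a class different from $\cl a$ and $\cl b$. By the fourth step,
\[
y\prec y'\quad\Longrightarrow\quad y\circ c<y'\circ e.
\]
Choose one point $y$ from each class. The uncountably many intervals $[y\circ e,y\circ c]$ are pairwise disjoint. If $e<c$, all of them have positive length, which is impossible. So $e=c$.

Now suppose that $\cl a=[a,c]$ with $c>a$, and put $d:=\inf_{w>c}b\circ w$. Then $b\circ a<b\circ c\le d<b$. For every $w>c$ we have $b\circ w>d$ and $a\circ w>c$. Given $w'>d$, choose $w>c$ with $b\circ w<w'$. Then
\[
(b\circ a)\circ w'>(b\circ a)\circ(b\circ w)=b\circ(a\circ w)>d.
\]
By (B3), the class of $b\circ a$ contains $d$, so it is not a singleton. But this class is not $\cl a$, by (B4), and it is not $\cl b$, by the definition of a block. This contradicts the previous paragraph. Hence $\cl a=\{a\}$, and $\cl b=\{b\}$ by duality.

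Thus $\prec$ is the usual order. From (B3) and its dual we get
\begin{equation}\label{arch}
\lim_{n\to\infty}L_x^n(y)=x\qquad\text{for all }x,y,
\end{equation}
and from the fourth step we get
\begin{equation}\label{inj}
y<y'\ \text{ and }\ a<p<b\quad\Longrightarrow\quad y\circ p<y'\circ p.
\end{equation}

\medskip
\textbf{Sixth step:} The map $F$ is continuous.

Let $p<w$. The points $L_p^n(w)$ are greater than $p$, and by \eqref{conj} and \eqref{arch}
\[
q\circ L_p^n(w)=L_{q\circ p}^n(q\circ w)\longrightarrow q\circ p.
\]
So the increasing function $L_q$ is right continuous. By duality it is continuous.

For the first variable, let $E$ be the set of those $x<b$ for which there is a $p$ with
\[
d:=\inf_{x'>x}x'\circ p>x\circ p.
\]
Since $L_x$ is continuous, this inequality remains valid if $p$ is slightly increased. So $p$ can be taken from $(\Q\cap[a,b])\cup\{b\}$. A monotone function has only countably many jumps, hence $E$ is countable.

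Let $x\in E$, with $p$ and $d$ as above, and let $y$ be arbitrary. Then $y\circ x<b$. For each $x''>y\circ x$ the continuity of $L_y$ provides an $x'>x$ with $y\circ x'<x''$. Therefore
\[
x''\circ(y\circ p)\ge y\circ(x'\circ p)\ge y\circ d>y\circ(x\circ p)=(y\circ x)\circ(y\circ p).
\]
As $y\circ d$ does not depend on $x''$, we conclude that $y\circ x\in E$. In particular, $E$ contains the interior point $x_0:=b\circ x$, and then it contains $y\circ x_0$ for every $y$. By \eqref{inj} these points are distinct, so $E$ is uncountable. This contradiction shows that $E=\emptyset$.

By duality, $F$ is continuous in the first variable. Finally, $F$ is partially increasing, so its values on a rectangle lie between its values at the lower left and the upper right corner. Hence separate continuity implies joint continuity.
\end{proof}

\begin{thm}\label{T:main}
A map $F\colon I^2\to I$ is admissible if and only if it is a weighted quasi-arithmetic mean.
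\end{thm}

What is left to prove concerns continuous maps, and thus belongs to the classical theory of \cite{H53,H59,L}. We give a full argument which works on an arbitrary interval. It uses the transvection group known from the theory of quandles \cite{J}. Applying H\"older's theorem to a group of automorphisms is a standard device in measurement theory; see \cite{Al}.

\begin{proof}
Maps of the form \eqref{WQA} are clearly admissible. Conversely, let $F$ be admissible. Every compact subinterval of $I$ is closed under $F$. So, by Theorem \ref{T:cont}, $F$ is continuous on $I^2$, and \eqref{arch} holds on $I$.

\medskip
\textbf{First step:} We may assume that $I=\R$ and $L_0(y)=y/2$.

Fix an interior point $o$ of $I$ and a point $u>o$ of $I$. Choose an increasing homeomorphism $\psi\colon[L_o(u),u]\to[1/2,1]$. The images and preimages of $]L_o(u),u]$ under the iterates of $L_o$ partition $I\cap\,]o,\infty[$. Hence the rule $\psi(L_o(x))=\psi(x)/2$ extends $\psi$ to this set. Proceed in the same way to the left of $o$, with negative values, and put $\psi(o)=0$. We obtain an increasing homeomorphism of $I$ onto an interval having $0$ in its interior.

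After transporting $F$ by $\psi$ we have $0\circ y=y/2$, and \eqref{LD} gives $(y/2)\circ(z/2)=(y\circ z)/2$. Therefore the formula
\[
F(x,y):=2^nF(2^{-n}x,2^{-n}y)\qquad(n\text{ large})
\]
defines an extension of $F$ to $\R^2$. On every bounded set it is a rescaled copy of $F$. So it is continuous and admissible, and it satisfies $0\circ y=y/2$. It suffices to represent this extension.

\medskip
\textbf{Second step:} Every $L_x$ is a homeomorphism of $\R$.

The set $L_x(\R)$ is an open interval containing $s:=x\circ0$. Since $L_sL_x=L_xL_0$ and $L_0$ is surjective, $L_s$ maps this interval onto itself. A finite endpoint would be a fixed point of $L_s$ different from $s$, and a strict mean allows no such point. So $L_x(\R)=\R$.

\medskip
\textbf{Third step:} Let $H$ be the group generated by the maps $T_x:=L_xL_0^{-1}$, $x\in\R$. For every $u\in\R$ there is exactly one $g_u\in H$ with $g_u(0)=u$.

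The function $x\mapsto T_x(0)=x\circ0$ is continuous, and
\[
(\pm2^n)\circ0=2^n\big((\pm1)\circ0\big)\to\pm\infty.
\]
This proves existence. For uniqueness, \eqref{conj} gives $L_0T_xL_0^{-1}=T_{x/2}$. By the continuity of $F$, the maps $T_{x/2^n}$ tend to the identity locally uniformly. For increasing homeomorphisms of $\R$, this convergence is preserved by inverses and compositions. Hence
\[
L_0^n\,g\,L_0^{-n}\to\operatorname{id}\qquad\text{for every }g\in H.
\]
Every $g\in H$ is an endomorphism. If $g(0)=0$, then $g$ commutes with $L_0$ by \eqref{conj}, and so $g=\operatorname{id}$.

\medskip
\textbf{Fourth step:} We derive \eqref{WQA}.

Put $u\oplus v:=g_u(v)$. Then $g_ug_v=g_{u\oplus v}$, so $(\R,\oplus)$ is a group with neutral element $0$. By the third step, distinct elements of $H$ agree at no point. Since they are continuous, $u<u'$ implies $g_u<g_{u'}$ everywhere. Thus $(\R,\oplus,<)$ is a totally ordered group. It is Archimedean: for $u>0$ the map $g_u$ has no fixed point, so $g_u^n(0)\to\infty$.

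H\"older's theorem gives a strictly increasing $\varphi\colon\R\to\R$ with
\[
\varphi(u\oplus v)=\varphi(u)+\varphi(v).
\]
The range of $\varphi$ is an uncountable subgroup of $\R$, so it is dense. Hence $\varphi$ has no jumps, and it is a homeomorphism of $\R$.

The map $L_0g_uL_0^{-1}$ belongs to $H$ and sends $0$ to $u/2$, so it equals $g_{u/2}$. This means that $L_0$ is an automorphism of $(\R,\oplus)$. Consequently $\varphi L_0\varphi^{-1}$ is additive and increasing, so $\varphi(y/2)=t\varphi(y)$ for some constant $t$. Clearly $0<t<1$. Now $x\circ y=T_x(y/2)=(x\circ0)\oplus(y/2)$, and therefore
\[
\varphi(x\circ y)=\varphi(x\circ0)+t\varphi(y).
\]
Taking $y=x$ we find $\varphi(x\circ0)=(1-t)\varphi(x)$. This is \eqref{WQA} with $f=\varphi^{-1}$ and $r=1-t$.
\end{proof}

Observation \ref{O:1} and Theorem \ref{T:main}, applied to $F(x,y)$ or to $F(y,x)$, give the following characterization. Each of (ii) and (iii) is a weaker hypothesis than that of Theorem \ref{T:KO}.

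\begin{cor}\label{C:char}
For $F\colon I^2\to I$ the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is a weighted quasi-arithmetic mean;
\item $F$ is partially strictly increasing, and left or right self-distributive;
\item $F$ is a bisymmetric, partially increasing strict mean which is strictly increasing in at least one variable.
\end{enumerate}
If $F$ is also symmetric, then $r=1/2$ in \eqref{WQA}.
\end{cor}

We turn to maps $G\colon I^n\to I$ with $n\ge2$. An endomorphism of $G$ is a map $h\colon I\to I$ with $h(G(y_1,\dots,y_n))=G(h(y_1),\dots,h(y_n))$. We call $G$ \emph{self-distributive in the $k$th variable} if every section
\[
y\mapsto G(x_1,\dots,x_{k-1},y,x_{k+1},\dots,x_n)
\]
is an endomorphism of $G$. A reflexive, bisymmetric $G$ has this property for every $k$: apply bisymmetry to a matrix whose rows, except the $k$th, are constant. So the next theorem contains the $n$-variable representation of \cite{KO}. As there, we follow Maksa in passing to a two-variable retract.

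\begin{thm}\label{T:nary}
Let $G\colon I^n\to I$ be partially strictly increasing.
\begin{enumerate}[(i)]
\item If $G$ is self-distributive in one variable, then it is reflexive and continuous.
\item If $G$ is self-distributive in $n-1$ variables, then there are positive weights $\lambda_1,\dots,\lambda_n$ with sum $1$ and an increasing homeomorphism $f\colon J\to I$ such that
\[
G(x_1,\dots,x_n)=f\big(\lambda_1f^{-1}(x_1)+\dots+\lambda_nf^{-1}(x_n)\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume that the variable is the last one. Put $F(x,y):=G(x,\dots,x,y)$. Every endomorphism of $G$ is an endomorphism of $F$. So $F$ is left self-distributive, and it is partially strictly increasing. By Corollary \ref{C:char} we may change the variable so that $F(x,y)=rx+(1-r)y$ on an interval $J$ having $0$ in its interior. In particular, $G$ is reflexive. Since $L_x$ is an endomorphism of $G$,
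\begin{equation}\label{equiv}
G\big(rx+(1-r)y_1,\dots,rx+(1-r)y_n\big)=rx+(1-r)G(y)
\end{equation}
for $x\in J$ and $y=(y_1,\dots,y_n)\in J^n$.

Let $y,y'\in J^n$, and let $\eta:=\max_k|y_k-y_k'|$ be so small that $x':=(1-r)\eta/r\in J$. Then $(1-r)y_k\le rx'+(1-r)y_k'$ for all $k$. By monotonicity and \eqref{equiv} we get $G(y)\le G(y')+\eta$. Interchanging $y$ and $y'$, we see that $G$ is continuous.

(ii) We may assume that the variables are those with indices $2,\dots,n$, and we keep the coordinates of (i). The sections in these variables are increasing endomorphisms of $F$, so they are affine by Lemma \ref{L:jensen}. Hence $G(0,y_2,\dots,y_n)$ is a polynomial. For $x=0$, equation \eqref{equiv} reads
\begin{equation}\label{hom}
G((1-r)y)=(1-r)G(y).
\end{equation}
Comparing coefficients, we find $G(0,y_2,\dots,y_n)=\sum_{k\ge2}\lambda_ky_k$ for some constants $\lambda_k$. For $u\in J^n$ near the origin, apply \eqref{equiv} with $x=u_1/r$ and $y_k=(u_k-u_1)/(1-r)$. This yields
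\[
G(u)=u_1+\sum_{k\ge2}\lambda_k(u_k-u_1).
\]
By \eqref{hom} the formula holds on all of $J^n$. Its coefficients have sum $1$, and they are positive by strict monotonicity.
\end{proof}

\begin{rem}
The number $n-1$ in (ii) is optimal. For $n\ge3$ the map
\[
G(x_1,\dots,x_n)=\frac{x_1+\dots+x_n}n-\frac{|x_1-x_2|}{2n}
\]
is partially strictly increasing, and every increasing affine self-map of $I$ is an endomorphism of it. So it is self-distributive in the last $n-2$ variables. If it had the form in (ii), then its sections in $x_1$ would be endomorphisms of $G(x,\dots,x,y)=((n-1)x+y)/n$. By Lemma \ref{L:jensen} they would all be affine, which is false.
\end{rem}

Without reflexivity, the counterpart of \eqref{LD} is the three-variable case
\begin{equation}\label{SM}
(x\circ x)\circ(y\circ z)=(x\circ y)\circ(x\circ z)
\end{equation}
of bisymmetry. The examples of Kiss \cite{K26} show that a partially strictly increasing solution of \eqref{SM} may be discontinuous. Our last result shows that the diagonal decides whether this happens. Part (i) was proved in \cite{K26} for symmetric, bisymmetric maps. Tarski's theorem was brought into this subject, for a different purpose, in \cite{KO}.

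\begin{thm}\label{T:nonrefl}
Let $F\colon I^2\to I$ be partially strictly increasing, assume \eqref{SM} for all $x,y,z\in I$, and put $\delta(x):=x\circ x$.
\begin{enumerate}[(i)]
\item If $\delta$ has two fixed points $a<b$, then $F$ is a weighted quasi-arithmetic mean on $[a,b]$.
\item If $\delta$ is continuous, then there are $A,B>0$, $C\in\R$ and an increasing homeomorphism $f\colon J\to I$ such that
\[
F(x,y)=f\big(Af^{-1}(x)+Bf^{-1}(y)+C\big),\qquad x,y\in I.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The case $y=z$ of \eqref{SM} shows that the strictly increasing map $\delta$ is an endomorphism.

(i) Let $S$ be the set of fixed points of $\delta$ in $[a,b]$. It is closed under $F$, and on $S$ the map $F$ is a strict mean satisfying \eqref{LD}. In particular, $S$ is densely ordered. It is a complete lattice by Tarski's theorem. Choosing a point of $S$ in each interval with rational endpoints that meets $S$, we obtain a countable order-dense subset. So $S$ is order isomorphic to $[0,1]$. By Corollary \ref{C:char} there are $r\in\,]0,1[$ and an increasing bijection $f\colon[0,1]\to S$ with
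\[
f(ru+(1-r)v)=f(u)\circ f(v),\qquad u,v\in[0,1].
\]
Suppose that $d:=\inf_{v'>v}f(v')>f(v)$ for some $v<1$. Then, for every $u$ and every $v'>v$,
\[
f(ru+(1-r)v')\ge f(u)\circ d>f(u)\circ f(v)=f(ru+(1-r)v).
\]
So the monotone function $f$ jumps at the uncountably many points $ru+(1-r)v$, which is impossible. Jumps from the left are excluded in the same way. Thus $f$ is continuous and $S=[a,b]$.

(ii) The value $x\circ y$ lies between $\delta(x)$ and $\delta(y)$, so it belongs to the interval $\delta(I)$. Hence $x*y:=\delta^{-1}(x\circ y)$ defines a partially strictly increasing operation on $I$. We have
\begin{align*}
\delta^2\big(x*(y*z)\big)&=\delta(x)\circ(y\circ z),\\
\delta^2\big((x*y)*(x*z)\big)&=(x\circ y)\circ(x\circ z).
\end{align*}
By \eqref{SM} the operation $*$ is left self-distributive, so it has the form \eqref{WQA}. Moreover, $\delta(x)*\delta(y)=x\circ y=\delta(x*y)$. By Lemma \ref{L:jensen} we get $f^{-1}\delta f(u)=\lambda u+C$ with $\lambda>0$. Since $x\circ y=\delta(x*y)$, the claim follows with $A=\lambda r$ and $B=\lambda(1-r)$.
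\end{proof}

\section{Further directions}

\subsection*{Problems in two variables}
Question 2 of \cite{BKS21} is formulated for partially strictly \emph{monotone} maps, so it includes weights $r\notin[0,1]$. Such maps are not means, and our proof does not apply to them. An affirmative answer to the following question would cover the bisymmetric ones.

\begin{que}
Let $F\colon I^2\to I$ satisfy \eqref{LD}, and let it be strictly decreasing in the first variable and strictly increasing in the second. Must $F$ be continuous?
\end{que}

The two variables play different roles in \eqref{LD}, and Example \ref{E:sharp} leaves one combination of the order conditions undecided.

\begin{que}
Let $F$ be a left self-distributive strict mean which is strictly increasing in the first variable and increasing in the second. Must $F$ be a weighted quasi-arithmetic mean?
\end{que}

\subsection*{Problems in several variables}
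In Theorem \ref{T:nary}(i) the endomorphisms of $G$ are sections of $G$ itself. It is natural to ask whether they may come from another mean.

\begin{que}
Let $F\colon I^2\to I$ and $G\colon I^n\to I$ be reflexive and partially strictly increasing, and suppose that $F(x,\cdot)$ is an endomorphism of $G$ for every $x\in I$. Must $G$ be continuous?
\end{que}

\end{document}
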